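\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\eps{\varepsilon}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Tmi{T_{\mathrm{min}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Blowup for the vector Schr\"odinger equation]{Finite-time blowup for the vector nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nonzero $H^1$ solution with nonpositive energy of the equation $iu_t+\nabla \dv u-a\curl \curl u+|u|^2u=0$ in $\R^3$ blows up in finite time, provided $7-4\sqrt3<a<7+4\sqrt3$. No symmetry or decay is assumed, and the lifespan is at most a constant times $\|u(0)\|_{L^2}^4$. For $a\ne1$ the equation is not Galilean invariant, and the variance argument is unavailable even for Schwartz data. We also obtain a blowup criterion at positive energy and an upper estimate of the blowup rate.
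\end{abstract}

\maketitle

\section{Introduction}

We study the formation of singularities for the Cauchy problem
\begin{equation}\label{V}\tag{VNLS}
\begin{cases}
iu_t+\nabla\dv u-a\curl\curl u+|u|^2u=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $u(t):\R^3\to\C^3$ and $a>0$. The mass $M$ and the energy $E=K-V$ are conserved, where
\[
M(u)=\int|u|^2,\qquad K(u)=\int\bigl(|\dv u|^2+a|\curl u|^2\bigr),\qquad V(u)=\frac12\int|u|^4 .
\]
The question is whether negative energy forces blowup in finite time when $u_0$ has no symmetry.

Equation~\eqref{V} is the subsonic limit of the vectorial Zakharov system. It describes the envelope of the electric field in a plasma, and its singularities model the collapse of Langmuir waves. The parameter $a$ is the ratio of the dispersion coefficients of transverse and longitudinal waves. See~\cite{Zakharov,Kuznetsov,Sulem} for the model and~\cite{CW} for its ground states.

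For $a=1$ the linear part is the Laplacian. Negative energy then implies blowup if $u_0$ has finite variance~\cite{Zakharov,Glassey} or is radial~\cite{OT}. For the scalar cubic equation and general $H^1$ data, Holmer and Roudenko~\cite{HR} proved blowup in finite or infinite time. The infinite-time alternative was recently excluded by Yang~\cite{Yang}, by means of a virial multiplier which depends on the solution. See~\cite{LY,Crit} for other powers and dimensions.

The variance argument and Yang's argument both use the fact that the flux of mass is a multiple of the momentum density. This fails for $a\ne1$. One can still treat fields whose symmetry keeps them curl free or divergence free, such as $u=g(t,|x|)x$, since the linear part then reduces to a multiple of the Laplacian. We know of no earlier criterion for finite-time blowup of~\eqref{V} with $a\neq 1$ outside such classes, even for $u_0\in C_c^\infty$. The same obstacle occurs for Schr\"odinger systems without mass resonance, where the blowup theorems of~\cite{IKN,DF,ND} assume radial or cylindrical symmetry.

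Set
\begin{equation}\label{kappa}
\kappa=\frac{(\sqrt a-1)^2}{2\sqrt a}.
\end{equation}
We answer the question when $\kappa<1$, that is, when
\begin{equation}\label{range}
7-4\sqrt3<a<7+4\sqrt3 .
\end{equation}
In the following statements, $u_0\in H^1(\R^3,\C^3)$ and $u\in C((-\Tmi,\Tma),H^1)$ is the maximal solution of~\eqref{V}.

\begin{thm}\label{T1}
Suppose~\eqref{range}. If $u_0\ne0$ and $E(u_0)\le0$, then $u$ blows up in finite time in both directions. Moreover,
\begin{equation}\label{life}
\Tmi+\Tma\le CM(u_0)^2,
\end{equation}
where $C$ depends only on $a$.
\end{thm}

Thus the initial values leading to blowup contain an open subset of $H^1$, and all large multiples of any nonzero field. The criterion extends to some positive energies. Let $y_*>0$ be the largest constant for which the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
V(v)\le\frac23K(v)\Bigl(\frac{M(v)K(v)}{y_*}\Bigr)^{1/2}
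\end{equation}
holds on $H^1$.

\begin{thm}\label{T2}
Suppose~\eqref{range}. If $M(u_0)K(u_0)>y_*$ and
\[
M(u_0)E(u_0)\le\beta\,(1-\kappa)\Bigl(1+\frac\kappa2\Bigr)^2\frac{y_*}3
\]
for some $0\le\beta<1$, then~\eqref{life} holds with $C$ depending only on $a$ and $\beta$.
\end{thm}

For $a=1$ this is the ground state condition of~\cite{Yang}. Our last result applies to solutions of any energy.

\begin{thm}\label{T3}
Suppose~\eqref{range}. There exists $C=C(a)$ such that
\[
\limsup_{t\uparrow\Tma}\,(\Tma-t)\int_0^tK(u(s))\,ds\le CM(u_0)^3
\]
if $\Tma<\infty$, and
\[
\sup_{t\ge1}\int_t^{t+1}K(u(s))\,ds\le C\bigl(E(u_0)^++M(u_0)^3\bigr)
\]
if $\Tma=\infty$.
\end{thm}

\begin{rem}
We do not settle the question for all $a$. Since $7+4\sqrt3\approx13.9$, the larger values which occur in most plasmas are not covered. Section~\ref{Comments} explains where the restriction comes from.
\end{rem}

The proof uses a bounded vector field $X(t,x)$ whose gradient is close to the identity where the mass is concentrated, and which vanishes where the mass is sparse. It is assembled from Yang's one-dimensional multipliers on a family of cubes whose sizes follow the solution. Its time dependence produces an error in the virial identity. After averaging over many levels of concentration, an orthogonality argument reduces this error to the product of the mass flux and the momentum of each cube. A sharp inequality then bounds the sum of these contributions by $\kappa K$.

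Section~\ref{Cauchy} contains the local theory and the virial identity. Theorem~\ref{T1} is proved in Section~\ref{Main}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{Other}. Section~\ref{Comments} discusses the hypotheses. Two technical lemmas are proved in the appendices.

\section{The local Cauchy problem}\label{Cauchy}

Let $Lu=-\nabla\dv u+a\curl\curl u$. The group $e^{-itL}$ acts as $e^{it\Delta}$ on gradients and as $e^{iat\Delta}$ on divergence free fields. The Helmholtz projections are bounded on $L^q$ for $1<q<\infty$, so the usual Strichartz estimates hold. The standard arguments for the cubic equation (see~\cite{Kato} and~\cite[Chapters~4 and~5]{Cazenave}) therefore give the following result.

\begin{prop}\label{LWP}
Let $a>0$ and $u_0\in H^1$. There is a unique maximal solution $u\in C((-\Tmi,\Tma),H^1)$ of~\eqref{V}. It conserves $M$ and $E$, and $K(u(t))\to\infty$ at each finite endpoint of its interval of existence. If $u_0^n\to u_0$ in $H^1$ and $I\subset(-\Tmi,\Tma)$ is compact, then the corresponding solutions exist on $I$ for $n$ large and converge to $u$ in $C(I,H^1)$. If $u_0\in C_c^\infty$, then $u$ is smooth, in the sense that $u\in C^1(I,H^m)$ for all $m$.
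\end{prop}

We write $(\nabla u)_{lm}=\partial_lu_m$. Let $k$ be the Hermitian form on $3\times3$ matrices, antilinear in its first argument, such that
\[
k(\nabla u,\nabla u)=
\begin{cases}
|\nabla u|^2+(a-1)|\curl u|^2&\text{if }a\ge1,\\
a|\nabla u|^2+(1-a)|\dv u|^2&\text{if }a\le1.
\end{cases}
\]
This form is positive definite, and $\int\overline v\cdot Lu=\int k(\nabla v,\nabla u)$. In particular $K(u)=\int k(\nabla u,\nabla u)$. We define the mass density, the momentum density and the mass flux by
\[
\rho=|u|^2,\qquad p_l=\Im(\overline u\cdot\partial_lu),\qquad j_l=2\Im k(e_l\otimes u,\nabla u).
\]
Note that $|p|+|j|\le C|u||\nabla u|$. Here and below, $C$ denotes a constant depending only on $a$, unless otherwise stated.

\begin{prop}\label{Id}
Let $u$ be a smooth solution on a compact interval $I$. Then
\begin{equation}\label{cont}
\rho_t+\dv j=0 .
\end{equation}
Let $X$ be a real, compactly supported, Lipschitz vector field on $I\times\R^3$ such that $X(t)\in W^{2,\infty}$ for every $t$. Then $t\mapsto\int X\cdot p$ is Lipschitz and, for almost all $t$,
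\begin{multline}\label{virial}
\frac d{dt}\int X\cdot p=\int X_t\cdot p+2\Re\int k(\nabla u,\nabla X\,\nabla u)\\
+\Re\int k(\nabla u,\nabla\dv X\otimes u)-\frac12\int|u|^4\dv X .
\end{multline}
\end{prop}

\begin{proof}
We have $u_t=-i(Lu-|u|^2u)$. For a real test function $\varphi$, this gives
\[
\frac d{dt}\int\varphi\rho=2\Im\int k(\nabla(\varphi u),\nabla u)=\int\nabla\varphi\cdot j,
\]
which is~\eqref{cont}. The operator $\Lambda=X\cdot\nabla+\frac12\dv X$ is skew-symmetric and $\int X\cdot p=\Im\int\overline u\cdot\Lambda u$. Hence
\[
\int X\cdot p_t=2\Im\int\overline{u_t}\cdot\Lambda u
=2\Re\int k(\nabla u,\nabla\Lambda u)-2\Re\int|u|^2\overline u\cdot\Lambda u .
\]
We expand $\nabla\Lambda u=\Lambda\nabla u+\nabla X\,\nabla u+\frac12\nabla\dv X\otimes u$. The first term contributes nothing, by skew-symmetry. An integration by parts in the quartic term yields~\eqref{virial}.
\end{proof}

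\section{Proof of Theorem~\ref{T1}}\label{Main}

All three theorems are consequences of the following estimate, which holds for every $a>0$. We abbreviate $K(u(t))$ to $K$, and similarly for $V$, $M$ and $E$.

\begin{prop}\label{Key}
Given $\sigma>0$, there exists $C_\sigma=C(a,\sigma)$ such that
\begin{equation}\label{key}
\int\phi^2\bigl[(3-\sigma)V-(2+\kappa+\sigma)K\bigr]dt\le C_\sigma M^3\int|\phi'|^2dt
\end{equation}
for every $H^1$ solution of~\eqref{V} and every real Lipschitz function $\phi$ with compact support in $(-\Tmi,\Tma)$.
\end{prop}

The constant $\kappa$ enters through the next lemma, which replaces the relation $j=2p$ of the Galilean case. Its proof uses the matrix bound behind the classical Kantorovich inequality. For $v\in H^1$, let $P(v)$ and $J(v)$ be the integrals of the densities $p$ and $j$ associated with $v$.

\begin{lem}\label{Flux}
For all $v\in H^1$, we have $-J(v)\cdot P(v)\le\kappa M(v)K(v)$.
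\end{lem}

\begin{proof}
The case $a=1$ is clear, so suppose $a\ne1$ and $M(v)=1$. For a unit vector $z\in\C^3$, let $B_z$ be the real symmetric matrix defined by
\[
\xi\cdot B_z\xi=k(\xi\otimes z,\xi\otimes z)=|\xi\cdot z|^2+a|\xi\times z|^2,\qquad\xi\in\R^3 .
\]
Its eigenvalues lie between $1$ and $a$, so $B_z+aB_z^{-1}\le1+a$. Let $B(\xi)=B_z$ with $z=\widehat v(\xi)/|\widehat v(\xi)|$, and let $\nu$ be the probability measure $|\widehat v|^2d\xi$. By Plancherel's formula,
\[
K(v)=\int\xi\cdot B\xi\,d\nu,\qquad P(v)=\int\xi\,d\nu,\qquad J(v)=2c,\quad\text{where } c=\int B\xi\,d\nu .
\]
For $s>0$, it follows that
\begin{align*}
0&\le\int\bigl|B^{1/2}\xi-s(B^{1/2}-\sqrt aB^{-1/2})c\bigr|^2d\nu\\
&\le K(v)-2s|c|^2+2s\sqrt a\,c\cdot P(v)+s^2(\sqrt a-1)^2|c|^2 .
\end{align*}
The choice $s=2(\sqrt a-1)^{-2}$ gives the result.
\end{proof}

We now fix a nonzero smooth solution $u$ on a compact interval $I$, and we usually omit the time variable. To measure the concentration of $\mu=\rho\,dx$, we set, for $\eps>0$,
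\begin{gather*}
W(x,s)=\int(s-|x-y|)^+\rho(y)\,dy,\qquad d(x)=\sup_{s>0}\frac{W(x,s)}{s^2},\\
r_\eps(x)=\sup_{s\ge0}\Bigl(\sqrt{W(x,s)/\eps}-s\Bigr),\qquad
\Omega_\eps=\{d>\eps\}=\{r_\eps>0\}.
\end{gather*}
We also need the maximal functions
\[
G(x)=\sup_{s>0}\Bigl(\frac1{|B(x,s)|}\int_{B(x,s)}|\nabla u|^{6/5}\Bigr)^{5/6},\qquad
Y(x)=\sup_{s>0}\frac{\int_{B(x,s)}|j|}{\mu(B(x,s))},
\]
with the convention $0/0=0$. The centered maximal operator of a Radon measure on $\R^3$ is bounded on $L^q$ of that measure for $q>1$, with a norm independent of the measure~\cite[Theorem~2.19]{Mattila}. Therefore
\begin{equation}\label{max}
|\nabla u|\le G,\qquad\int(G^2+Y^2\rho)\le CK .
\end{equation}
The following lemma is proved in Appendix~\ref{AppA}.

\begin{lem}\label{Dens}
Let $\eps>0$.
\begin{enumerate}[{\rm(i)}]
\item The function $r_\eps$ is Lipschitz in $t$ and $1$-Lipschitz in $x$. We have $r_\eps\le M/\eps$, and $r_{\lambda^2\eps}\le r_\eps/\lambda$ for $\lambda\ge1$. The sets $\Omega_\eps(t)$, $t\in I$, lie in a fixed ball.
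\item If $h>0$ and $r_\eps(x)\le16h$, then
\[
\mu(B(x,4h))\le C\eps h,\qquad\mu(B(x,4h))^2\le C\eps h^6G(x)^2 .
\]
\item If $r_\eps(x)>0$ and $\partial_tr_\eps(x)$ exists, then $|\partial_tr_\eps(x)|\le CY(y)$ for $|y-x|\le r_\eps(x)$.
\item The function $d$ is positive and Lipschitz in $x$. The supremum defining $d(x)$ is attained at some $s(x)>0$, and
\[
\mu(B(x,s(x)))=2d(x)s(x),\qquad r_\eps(x)\ge\bigl(\sqrt{d(x)/\eps}-1\bigr)s(x).
\]
Moreover, almost everywhere,
\[
|u|^4\le CdG^2,\qquad|u|\le Cs(x)G,\qquad|u||\nabla\log d|\le CG .
\]
\end{enumerate}
\end{lem}

Next comes the one-dimensional multiplier. Its construction is due to Yang~\cite[Section~2]{Yang}. We need a localized form of his bound on the second derivative, and exact information on the time derivative. The proof is given in Appendix~\ref{AppB}.

\begin{lem}\label{OneD}
Let $\eta>0$, and let $\varrho(t,z)\ge0$ be Lipschitz and compactly supported on $I\times\R$, and smooth in $z$. Set
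\[
F=\int_{-\infty}^z\varrho,\qquad m=\int_\R\varrho,\qquad\theta=\min\{1,\|\varrho(t)\|_{L^\infty}/\eta\}.
\]
There is a Lipschitz function $A(t,z)$, with $A(t)\in W^{2,\infty}(\R)$, which has the following properties. Those involving $A_t$ hold for almost all $t$.
\begin{enumerate}[{\rm(i)}]
\item $0\le A\le m/\eta$, \ $0\le A_z\le\theta$, \ and $\int A_{zz}^2\varrho\le C\theta\int\varrho_z^2/\varrho$.
\item $\int A_t\varrho=\int A_zF_t$. If $F_t=f_1+f_2$, then
\[
\int A_t^2\varrho\le2\int\frac{f_1^2}\varrho+\frac{2m}{\eta^2}\|f_2\|_{L^\infty}^2 .
\]
\item Let $O$ be the open set of points $z$ such that $\int_{z-s}^{z+s}\varrho>8\eta s$ for some $s>0$. On each interval contained in $O$, we have $A_z=1$ and $A_t$ is constant.
\end{enumerate}
\end{lem}

These tools give one virial inequality for each level of concentration $\eps$.

\begin{lem}\label{Level}
Let $\delta>0$ be smaller than a suitable absolute constant, and set $\Gamma=e^{1/\delta}$. For every $\eps>0$ there exist a Lipschitz function $Z_\eps$ on $I$ and a vector field $H_\eps(t,x)$ such that
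\begin{equation}\label{size}
|Z_\eps|\le C\eps^{-1}M^{3/2}K^{1/2}
\end{equation}
and, for almost all $t$,
\begin{equation}\label{level}
Z_\eps'\le(2+\kappa+C\delta+C\Gamma\eps)K-(3-C\delta)V+C\sqrt{K\Sigma_\eps}+\int H_\eps\cdot p,
\end{equation}
where $\Sigma_\eps$ is the integral of $|\nabla u|^2$ over $\Omega_\eps\setminus\Omega_{\Gamma^2\eps}$. In addition, for almost all $t$,
\begin{equation}\label{orth}
\int|H_\eps|^2\rho\le CK,\qquad
\Bigl|\int H_\eps\cdot H_{\tilde\eps}\,\rho\Bigr|\le C\delta K\quad\text{if }\tilde\eps\ge\Gamma^2\eps .
\end{equation}
\end{lem}

\begin{proof}
Write $r=r_\eps$, $\Omega=\Omega_\eps$, $\Omega'=\Omega_{\Gamma\eps}$, $\Omega''=\Omega_{\Gamma^2\eps}$ and $\Sigma=\Sigma_\eps$.

\medskip\noindent
{\sc Step 1.} {\it A partition of unity.}
If $x\in\Omega'$, then Lemma~\ref{Dens}(iv) gives $2\Gamma\eps s(x)\le C\|\rho\|_{L^\infty}s(x)^3$ and $r(x)\ge s(x)$. Hence there is $h_0>0$ such that $r\ge12h_0$ on $\Omega'$ for all $t\in I$. None of the constants below depends on $h_0$.

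Consider the closed dyadic cubes $Q$, of center $x_Q$ and side $h_Q\ge h_0$. Let $2Q$ be the concentric cube of side $2h_Q$. By translating and dilating a fixed smooth function, we obtain $0\le\psi_Q\le1$, equal to $1$ on $Q$ and supported in $2Q$. Fix a smooth function $0\le\omega\le1$, equal to $1$ on $[5,13]$ and supported in $(4,14)$, and set
\[
w_Q(t)=\omega\bigl(r(t,x_Q)/h_Q\bigr).
\]
We say that $Q$ is \emph{active} at time $t$ if $w_Q(t)>0$. All sums below are over active cubes.

By Lemma~\ref{Dens}(i), only finitely many cubes are ever active, and an active cube satisfies
\begin{equation}\label{whit}
2h_Q\le r\le16h_Q\quad\text{on }2Q .
\end{equation}
As in a Whitney decomposition, it follows that the cubes $2Q$ lie in $\Omega$, have bounded overlap, and have comparable sides when they meet. If $x\in\Omega'$, the dyadic cube $Q\ni x$ with $6h_Q\le r(x)<12h_Q$ has $w_Q=1$. Thus $S=\sum w_Q^2\psi_Q^2$ satisfies $S\ge1$ on $\Omega'$.

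Fix a smooth function $\gamma\ge0$ with $\tau\gamma(\tau)^2\le1$ for $\tau\ge0$ and with equality for $\tau\ge1$. Let $\chi_Q=w_Q\psi_Q\gamma(S)$. Then $\sum\chi_Q^2\le1$, with equality on $\Omega'$. Using Lemma~\ref{Dens}(iii), we find for almost all $t$
\begin{equation}\label{chi}
|\nabla\chi_Q|\le\frac C{h_Q},\qquad|\nabla^2\chi_Q|\le\frac C{h_Q^2},\qquad|\partial_t\chi_Q|\le\frac{CY}{h_Q}.
\end{equation}
Inactive cubes do not contribute to time derivatives, because $w_Q\ge0$. We set
\[
m_Q=\int\chi_Q^2\rho,\qquad N_Q=\int_{2Q}(G^2+Y^2\rho),\qquad\Sigma_Q=\int_{2Q\setminus\Omega''}|\nabla u|^2\le N_Q .
\]
By Lemma~\ref{Dens}(ii) and~\eqref{max},
\begin{equation}\label{sums}
m_Q\le C\eps h_Q,\qquad\sum N_Q\le CK,\qquad\sum\Sigma_Q\le C\Sigma .
\end{equation}

\medskip\noindent
{\sc Step 2.} {\it The vector field.}
For $l=1,2,3$, let $\varrho_{Q,l}(z)$ be the integral of $\chi_Q^2\rho$ over the plane $\{x_l=z\}$. We apply Lemma~\ref{OneD} to $\varrho_{Q,l}$ with $\eta=\eps/\delta$, and denote the resulting objects by $A_{Q,l}$, $\theta_{Q,l}$ and $O_{Q,l}$. Let $\theta_Q=\max_l\theta_{Q,l}$ and
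\[
A_Q(x)=\bigl(A_{Q,1}(x_1),A_{Q,2}(x_2),A_{Q,3}(x_3)\bigr),\quad X=\sum\chi_Q^2A_Q,\quad Z_\eps=\int X\cdot p .
\]
The field $X$ satisfies the assumptions of Proposition~\ref{Id}. Since $|X|\le CM/\eps$, we have~\eqref{size}. From~\eqref{sums} and $m_Q\le2h_Q\|\varrho_{Q,l}\|_{L^\infty}$, we get
\begin{equation}\label{amp}
|A_Q|\le Cm_Q/\eta\le Ch_Q\min\{\delta,\theta_Q\},\qquad|\nabla A_Q|\le C\theta_Q .
\end{equation}

Let $x\in\Omega'\cap2Q$. By Lemma~\ref{Dens}(iv) and~\eqref{whit}, we have $s(x)\le16h_Q/(\sqrt\Gamma-1)\le\delta^2h_Q$. In particular,
\begin{equation}\label{hardy}
|u|\le C\delta h_QG\quad\text{on }\Omega'\cap2Q .
\end{equation}
If in addition $\chi_Q(x)\ge\delta$, then $\chi_Q\ge\delta/2$ on $B(x,s(x))$. The integral of $\chi_Q^2\rho$ over this ball is then at least $\frac12\delta^2\Gamma\eps s(x)$, which exceeds $8\eta s(x)$. Consequently,
\begin{equation}\label{dense}
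x\in\Omega'\text{ and }\chi_Q(x)\ge\delta\quad\Longrightarrow\quad x_l\in O_{Q,l}\text{ for }l=1,2,3 .
\end{equation}
Near such a point, $\nabla A_Q$ is the identity matrix.

\medskip\noindent
{\sc Step 3.} {\it The terms with space derivatives of $X$.}
The field $X$ is supported in $\Omega$. By~\eqref{chi}, \eqref{amp} and~\eqref{dense}, we have $|\nabla X|\le C$ everywhere and $|\nabla X-\mathrm{Id}|\le C\delta$ on $\Omega'$. Outside $\Omega'$, Lemma~\ref{Dens}(iv) gives $|u|^4\le C\Gamma\eps G^2$. Since $k$ is positive, we deduce
\begin{multline}\label{first}
2\Re\int k(\nabla u,\nabla X\,\nabla u)-\frac12\int|u|^4\dv X\\
\le(2+C\delta+C\Gamma\eps)K-(3-C\delta)V+C\Sigma .
\end{multline}

Next, $|u||\nabla^2X|\le C\sum(\chi_Qb_Q+\tilde b_Q)$, where
\[
b_Q=\chi_Q|u||\nabla^2A_Q|,\qquad\tilde b_Q=\theta_Qh_Q^{-1}|u|\mathbf 1_{2Q}.
\]
The Cauchy--Schwarz inequality gives
\[
\int\frac{(\partial_z\varrho_{Q,l})^2}{\varrho_{Q,l}}\le4\|\nabla(\chi_Qu)\|_{L^2}^2,\qquad
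\|\varrho_{Q,l}\|_{L^\infty}\le2\|\chi_Qu\|_{L^2}\|\nabla(\chi_Qu)\|_{L^2}.
\]
We claim that
\begin{equation}\label{bQ}
\int(b_Q^2+\tilde b_Q^2)\le C\theta_Q\bigl(N_Q+h_Q^{-2}\mu(2Q)\bigr)\le CN_Q .
\end{equation}
The first inequality follows from Lemma~\ref{OneD}(i). The second is clear if $\mu(2Q)\le h_Q^2N_Q$. Otherwise $\|\varrho_{Q,l}\|_{L^\infty}\le C\mu(2Q)/h_Q$, and Lemma~\ref{Dens}(ii) yields
\[
\theta_Qh_Q^{-2}\mu(2Q)\le\frac{C\mu(2Q)^2}{\eps h_Q^3}\le Ch_Q^3\inf_{2Q}G^2\le CN_Q .
\]
This proves~\eqref{bQ}.

On $\Omega'$ we have $\chi_Qb_Q\le\delta b_Q$ by~\eqref{dense}, and $\tilde b_Q\le C\delta G\mathbf 1_{2Q}$ by~\eqref{hardy}. Integrating separately over $\Omega'$ and $\Omega\setminus\Omega'$, we obtain from~\eqref{sums} and~\eqref{bQ}
\begin{equation}\label{second}
\int|\nabla^2X||u||\nabla u|\le C\delta K+C\sqrt{K\Sigma}.
\end{equation}

\medskip\noindent
{\sc Step 4.} {\it The term with the time derivative of $X$.}
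By~\eqref{cont}, the primitive $F$ of $\varrho_{Q,l}$ satisfies $F_t=f_1+f_2$, with
\[
f_1(z)=-\int_{\{x_l=z\}}\chi_Q^2j_l,\qquad
f_2(z)=2\int_{\{x_l<z\}}\chi_Q(\rho\,\partial_t\chi_Q+j\cdot\nabla\chi_Q).
\]
The Cauchy--Schwarz inequality and~\eqref{chi} show that
\[
\int\frac{f_1^2}{\varrho_{Q,l}}\le CN_Q,\qquad\|f_2\|_{L^\infty}\le Ch_Q^{-1}\sqrt{m_QN_Q}.
\]
Thus Lemma~\ref{OneD}(ii) and~\eqref{amp} imply
\begin{equation}\label{speed}
\int\chi_Q^2|\partial_tA_Q|^2\rho\le CN_Q .
\end{equation}
Let $c_Q$ be the mean of $\partial_tA_Q$ for the measure $\chi_Q^2\rho\,dx$, with $c_Q=0$ if $m_Q=0$. Set
\[
g_Q=\partial_tA_Q-c_Q,\qquad H_\eps=\sum\chi_Q^2g_Q,\qquad P_Q=\int\chi_Q^2p .
\]
We have $\sum|\partial_t(\chi_Q^2)||A_Q|\le C\delta Y$ and $\int Y|p|\le CK$, so that
\begin{equation}\label{split}
\int X_t\cdot p\le C\delta K+\int H_\eps\cdot p+\sum c_Q\cdot P_Q .
\end{equation}

To estimate the last sum, suppose $m_Q>0$ and let $R_Q=\sqrt{m_Q}\,(\delta\sqrt{N_Q}+\sqrt{\Sigma_Q})$. By Lemma~\ref{OneD}(ii), the $l$th component of $m_Qc_Q$ is $\int(f_1+f_2)\,\partial_zA_{Q,l}$. The contribution of $f_2$ is at most $\|f_2\|_{L^\infty}m_Q/\eta\le CR_Q$ in absolute value. Moreover, $0\le\chi_Q(1-\partial_zA_{Q,l})\le1$, and this quantity is at most $\delta$ on $\Omega'$ by~\eqref{dense}. Therefore
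\begin{equation}\label{mean}
\Bigl|m_Qc_Q+\int\chi_Q^2j\Bigr|\le CR_Q .
\end{equation}

The Lipschitz function $\zeta=\min\{1,\delta\log^+(d/(\Gamma\eps))\}$ vanishes outside $\Omega'$ and equals $1$ on $\Omega''$. Let $v_Q=\zeta\chi_Qu$. By~\eqref{hardy} and Lemma~\ref{Dens}(iv),
\[
|\nabla v_Q-\zeta\chi_Q\nabla u|\le C\delta G\mathbf 1_{2Q}.
\]
Together with~\eqref{mean}, this gives
\begin{gather*}
M(v_Q)\le m_Q,\qquad K(v_Q)\le\int\chi_Q^2k(\nabla u,\nabla u)+C\delta N_Q,\\
|m_Qc_Q+J(v_Q)|+|P_Q-P(v_Q)|\le CR_Q .
\end{gather*}
Since $|P_Q|+|J(v_Q)|\le C\sqrt{m_QN_Q}$, Lemma~\ref{Flux} now yields
\begin{align*}
c_Q\cdot P_Q&\le-\frac{J(v_Q)\cdot P(v_Q)}{m_Q}+C\bigl(\delta N_Q+\sqrt{N_Q\Sigma_Q}\bigr)\\
&\le\kappa\int\chi_Q^2k(\nabla u,\nabla u)+C\bigl(\delta N_Q+\sqrt{N_Q\Sigma_Q}\bigr).
\end{align*}
Summing over $Q$, we obtain
\begin{equation}\label{loss}
\sum c_Q\cdot P_Q\le(\kappa+C\delta)K+C\sqrt{K\Sigma}.
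\end{equation}
As $\Sigma\le CK$, the estimate~\eqref{level} follows from~\eqref{virial}, \eqref{first}, \eqref{second}, \eqref{split} and~\eqref{loss}.

\medskip\noindent
{\sc Step 5.} {\it Orthogonality.}
Let $U_\eps=\sum\chi_Q|g_Q|$. By~\eqref{speed} and bounded overlap, $\int U_\eps^2\rho\le CK$. Since $|H_\eps|\le U_\eps$, the first part of~\eqref{orth} follows.

Let $\tilde\eps\ge\Gamma^2\eps$. Consider a cube $Q$ which is active at level $\eps$ and a cube $\tilde Q$ which is active at level $\tilde\eps$, such that $2Q$ meets $2\tilde Q$. The objects indexed by $\tilde Q$ are those of level $\tilde\eps$. By~\eqref{whit} and Lemma~\ref{Dens}(i), we have $h_{\tilde Q}\le8h_Q/\Gamma$. Hence the oscillation of $\chi_Q$ on $2\tilde Q$ is at most $\delta$. Also $2\tilde Q\subset\Omega_{\tilde\eps}\subset\Omega'$.

Let $q$ be the minimum of $\chi_Q$ on $2\tilde Q$ if this minimum is at least $\delta$, and let $q=0$ otherwise. In both cases,
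\[
0\le\chi_Q^2-q^2\le2\delta\chi_Q\quad\text{on }2\tilde Q .
\]
If $q\ne0$, then $g_Q$ is constant on $2\tilde Q$, by~\eqref{dense} and Lemma~\ref{OneD}(iii). Since $\int\chi_{\tilde Q}^2g_{\tilde Q}\rho=0$, we conclude in both cases that
\[
\Bigl|\int\chi_Q^2g_Q\cdot\chi_{\tilde Q}^2g_{\tilde Q}\,\rho\Bigr|
=\Bigl|\int(\chi_Q^2-q^2)g_Q\cdot\chi_{\tilde Q}^2g_{\tilde Q}\,\rho\Bigr|
\le2\delta\int\chi_Q|g_Q|\,\chi_{\tilde Q}|g_{\tilde Q}|\,\rho .
\]
The sum over $Q$ and $\tilde Q$ is at most $2\delta\int U_\eps U_{\tilde\eps}\,\rho\le C\delta K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Key}]
By Proposition~\ref{LWP}, we may assume that $u$ is smooth and nonzero. Let $I$ contain the support of $\phi$, and let $\delta$ and $\Gamma$ be as in Lemma~\ref{Level}. Set $N=\lceil1/\delta\rceil$, $\eps_n=\delta\Gamma^{-2n}$ for $1\le n\le N$, and
\[
Z=\frac1N\sum_{n=1}^NZ_{\eps_n},\qquad H=\frac1N\sum_{n=1}^NH_{\eps_n}.
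\]
The sets defining the $\Sigma_{\eps_n}$ are disjoint, so $N^{-1}\sum_n\sqrt{K\Sigma_{\eps_n}}\le C\sqrt\delta K$. By~\eqref{orth}, we have $\int|H|^2\rho\le C(N^{-1}+\delta)K$, and hence $|\int H\cdot p|\le C\sqrt\delta K$. Since $\Gamma\eps_n\le\delta$, the averages of~\eqref{size} and~\eqref{level} give
\[
|Z|\le C_\delta M^{3/2}K^{1/2},\qquad Z'\le(2+\kappa+C\sqrt\delta)K-(3-C\delta)V .
\]
We multiply the second inequality by $\phi^2$, integrate, and use
\[
-\int\phi^2Z'=2\int\phi\phi'Z\le\delta\int\phi^2K+\delta^{-1}C_\delta^2M^3\int|\phi'|^2 .
\]
This proves~\eqref{key} if $\delta$ is small enough in terms of $a$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $V=K-E$, the estimate~\eqref{key} implies, for $0<\sigma<1$,
\begin{equation}\label{keyE}
\int\phi^2\bigl[(1-\kappa-2\sigma)K-3E^+\bigr]dt\le C_\sigma M^3\int|\phi'|^2dt .
\end{equation}
If $E\le0$ and $u_0\ne0$, then $0<K\le V$, so $MK\ge y_*$ by~\eqref{GN}. Taking $\sigma=(1-\kappa)/4$, we find
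\begin{equation}\label{poinc}
\int\phi^2\le CM^4\int|\phi'|^2 .
\end{equation}
Given $[t_0,t_0+T]\subset(-\Tmi,\Tma)$, let $\phi(t)=\sin(\pi(t-t_0)/T)$ on this interval and $\phi=0$ elsewhere. Then~\eqref{poinc} gives $T^2\le C\pi^2M^4$, which proves~\eqref{life}.
\end{proof}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{Other}

\begin{proof}[Proof of Theorem~\ref{T2}]
By~\eqref{GN}, we have $ME\ge f(MK)$, where $f(y)=y-\frac23y^{3/2}y_*^{-1/2}$. The function $f$ is decreasing on $[y_*,\infty)$. At the point $y_1=(1+\kappa/2)^2y_*$, it takes the value $(1-\kappa)y_1/3$. The assumption is therefore $ME\le\beta f(y_1)<f(y_1)$, so $MK$ never belongs to $[y_*,y_1]$. By continuity, $MK>y_1$ at all times. It follows that $3E^+\le\beta(1-\kappa)K$.

For $\sigma=(1-\beta)(1-\kappa)/4$, the bracket in~\eqref{keyE} is thus at least $2\sigma K\ge2\sigma y_*/M$. This gives~\eqref{poinc} with $C=C(a,\beta)$, and we conclude as before.
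\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
With $\sigma=(1-\kappa)/4$, the estimate~\eqref{keyE} becomes
\[
\int\phi^2K\le CE^+\int\phi^2+CM^3\int|\phi'|^2 .
\]
Suppose $T=\Tma<\infty$ and $T/2<t<T$. Let $\phi$ be equal to $1$ on $[T/2,t]$, to $0$ outside $(0,(t+T)/2)$, and affine in between. We obtain
\[
\int_{T/2}^tK\le CE^+T+\frac{CM^3}{T-t},
\]
which implies the first statement. For the second, take $\phi$ equal to $1$ on $[t,t+1]$, to $0$ outside $(t-1,t+2)$, and affine in between.
\end{proof}

\section{Comments on the hypotheses of Theorem~\ref{T1}}\label{Comments}

The condition~\eqref{range} is used only to make the coefficient of $K$ in~\eqref{keyE} positive. It cannot be relaxed by improving Lemma~\ref{Flux}, because the constant there is optimal. Indeed, let $\varphi\in C_c^\infty(\R^3)$ be real with $\|\varphi\|_{L^2}=1$, and superpose a longitudinal and a transverse wave:
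\[
v_n=\frac{\varphi}{\sqrt2}\bigl(e^{-in\sqrt a\,x_1}e_1+e^{inx_1}e_2\bigr).
\]
Then $M(v_n)=1$ and, as $n\to\infty$,
\[
\frac{K(v_n)}{n^2}\to a,\qquad\frac{P(v_n)}n\to\frac{1-\sqrt a}2\,e_1,\qquad\frac{J(v_n)}n\to(a-\sqrt a)e_1 .
\]
Hence $-J(v_n)\cdot P(v_n)/K(v_n)\to\kappa$. This example concerns a single time and is not a counterexample to blowup. We do not know whether global solutions with negative energy exist when $\kappa\ge1$.

We also comment on the localization to cubes. In~\cite{Yang}, each coordinate is treated separately on the whole space, and the kinetic stress $|\partial_1u|^2$ is discarded where it is not needed. For~\eqref{V} the corresponding quantity is $\Re k(\nabla u,e_1\otimes\partial_1u)$. On a plane wave $ze^{i\xi\cdot x}$ with $z$ a real unit vector, it equals $\xi_1(B_z\xi)_1$, where $B_z=a\,\mathrm{Id}+(1-a)z\otimes z$. If $a\ne1$, this is negative for suitable $z$ and $\xi$. This is why we make $\nabla X$ close to either $0$ or the identity, except on sets which carry little kinetic energy on average.

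\appendix

\section{Proof of Lemma~\ref{Dens}}\label{AppA}

The function $W$ is of class $C^1$ for $s>0$. Using~\eqref{cont}, we have
\begin{equation}\label{W}
W_s=\mu(B(x,s)),\qquad|\nabla_xW|\le\mu(B(x,s)),\qquad|W_t|\le\int_{B(x,s)}|j| .
\end{equation}
Moreover, $W\le\min\{Ms,C\|\rho\|_{L^\infty}s^4\}$, so the suprema defining $d$ and $r_\eps$ are attained. Since $R\mu(B(x,R))\le W(x,2R)$,
\begin{equation}\label{morrey}
\mu(B(x,R))\le\min\Bigl\{4d(x)R,\ \frac{\eps(2R+r_\eps(x))^2}R\Bigr\}.
\end{equation}

We first prove an inequality of Hedberg's type~\cite{Hedberg}: if $\mu(B(x,R))\le bR$ for all $R\ge h$, then
\begin{equation}\label{hed}
h^{-3}\mu(B(x,h))\le C\sqrt b\,G(x).
\end{equation}
Let $\bar u_s$ be the mean of $|u|$ on $B(x,s)$. By the Sobolev--Poincar\'e inequality, the quadratic mean of $|u|-\bar u_s$ on this ball is at most $CsG(x)$. Summing over dyadic radii gives $|\bar u_h-\bar u_R|\le CRG(x)$ for $R\ge h$. Also $\bar u_R\le C\sqrt b/R$. Therefore
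\[
\bigl(h^{-3}\mu(B(x,h))\bigr)^{1/2}\le C\bigl(RG(x)+\sqrt b/R\bigr).
\]
This also holds for $R<h$, because the left-hand side is at most $\sqrt b/h$. Minimizing over $R>0$ gives~\eqref{hed}.

Property~(ii) follows from~\eqref{morrey} and~\eqref{hed}, the latter with $b=C\eps$ and with $4h$ in place of $h$.

We turn to~(iv). The identity for $\mu(B(x,s(x)))$ expresses that $\partial_s(W/s^2)=0$ at $s(x)$. The lower bound for $r_\eps$ follows from the definition. By~\eqref{W}, the functions $W(\cdot,s)/s^2$ are uniformly Lipschitz. Hence $d$ is Lipschitz, and $|\nabla d|\le2d/s(x)$ at points of differentiability. Now apply~\eqref{hed} with $b=4d(x)$. Letting $h\to0$ gives $|u|^2\le C\sqrt d\,G$, and taking $h=s(x)$ gives $\sqrt d\le Cs(x)^2G$. The three inequalities in~(iv) follow.

For~(i), note that $W(x,s)\le W(y,s+|x-y|)$, so $r_\eps$ is $1$-Lipschitz in $x$. Since $W\le Ms$, only the values $s\le M/\eps$ matter in the definition of $r_\eps$, and $r_\eps\le M/\eps$. For these $s$, the quantity $\sqrt W$ is an $L^2$ norm of $u$ with a bounded weight, so it is uniformly Lipschitz in $t$. The inequality $r_{\lambda^2\eps}\le r_\eps/\lambda$ is immediate. If $x\in\Omega_\eps$, then
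\[
2\eps s(x)\le\mu(B(x,s(x)))\le\min\{M,C\|\rho\|_{L^\infty}s(x)^3\}.
\]
Thus $\mu(B(x,M/\eps))$ is bounded below uniformly for $t\in I$. As $u(I)$ is compact in $L^2$, the point $x$ lies in a fixed ball.

Finally, we prove~(iii). Let $r=r_\eps(x)>0$, and let $s>0$ attain the supremum defining it. Then $\sqrt{W/\eps}=s+r$, and $\partial_tr_\eps=W_t/(2\eps(s+r))$. If $|y-x|\le r$, then
\[
B(x,s)\subset B(y,s+r)\subset B(x,2(s+r)).
\]
By~\eqref{morrey}, the last ball has mass at most $13\eps(s+r)$. Hence $|W_t|\le13\eps(s+r)Y(y)$, which proves~(iii). \qed

\section{Proof of Lemma~\ref{OneD}}\label{AppB}

We begin with the construction of~\cite[Lemma~2.1]{Yang}. For $\lambda\in[\eta,2\eta]$, let $\Phi_\lambda=\lambda z^2/2-\int_{-\infty}^zF$, and let $\Psi_\lambda$ be its convex envelope in $z$. Then $\Psi_\lambda$ is of class $C^1$, and it is affine on each component of the set $O_\lambda=\{\Phi_\lambda>\Psi_\lambda\}$. Put
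\[
w_\lambda=\Phi_\lambda-\Psi_\lambda\ge0,\qquad
g_\lambda=z-\frac{\partial_z\Psi_\lambda}\lambda=\frac{F+\partial_zw_\lambda}\lambda .
\]
A point lies outside $O_\lambda$ exactly when the tangent to $\Phi_\lambda$ at that point lies below the graph. By Taylor's formula, $O_\lambda=\{\varrho^*>\lambda\}$, where
\[
\varrho^*(z)=\sup_{q\ne z}R(z,q),\qquad R(z,q)=\frac2{(q-z)^2}\int_z^q(q-y)\varrho(y)\,dy .
\]
The function $\varrho^*$ is a supremum of averages of translates of $\varrho$. It is therefore Lipschitz, and $\varrho\le\varrho^*\le\|\varrho\|_{L^\infty}$. Since $R\le2m/|q-z|$, the sets $O_\lambda$ are bounded uniformly in $t$ and $\lambda$.

On $O_\lambda$ we have $\partial_zg_\lambda=1$. Outside $O_\lambda$ we have $g_\lambda=F/\lambda$, so $\partial_zg_\lambda=\varrho/\lambda\le1$ almost everywhere there. It follows that $0\le\partial_zg_\lambda\le\theta$, that $0\le g_\lambda\le m/\lambda$, and that
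\begin{equation}\label{comp}
\int_D\varrho=\lambda|D|\quad\text{for each component $D$ of $O_\lambda$}.
\end{equation}
The slope of the convex envelope is given by
\[
\partial_z\Psi_\lambda(z)=\inf_{q>z}\,\sup_{y<z}\frac{\Phi_\lambda(q)-\Phi_\lambda(y)}{q-y}.
\]
Hence $\|g_\lambda(t)-g_\lambda(t')\|_{L^\infty}\le\lambda^{-1}\|F(t)-F(t')\|_{L^\infty}$, and $g_\lambda$ is Lipschitz in $(t,z)$, uniformly in $\lambda$. We define
\[
A=\frac1\eta\int_\eta^{2\eta}g_\lambda\,d\lambda .
\]

To prove~(i), it remains to estimate $A_{zz}$. Let $\tau=\min\{2\eta,\max\{\varrho^*,\eta\}\}$ and $\tilde\varrho=\min\{\varrho,2\eta\}$. Then
\[
\eta A_z=\tau-\eta+\varrho\log(2\eta/\tau).
\]
Thus $A_z$ is Lipschitz, $\eta|A_{zz}|\le|\tau_z|+|\tilde\varrho_z|$, and $A_{zz}=0$ almost everywhere on $\{\varrho\ge2\eta\}$.

We bound $\tau_z$ as in~\cite[Lemma~2.2]{Yang}. Let $z$ be a point of differentiability of $\varrho^*$ with $\eta<\varrho^*(z)<2\eta$. If $\varrho^*(z)=\varrho(z)$, then $\tau_z=\tilde\varrho_z$ at $z$. Otherwise $\varrho^*(z)=R(z,q)$ for some $q\ne z$, and
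\[
\tau_z=\partial_zR(z,q)=\frac{2(\varrho^*(z)-\varrho(z))}{q-z}.
\]
There is a point between $z$ and $q$ at which $\tilde\varrho\ge\varrho^*(z)$. So $|\tau_z|$ is at most twice the mean of $|\tilde\varrho_z|$ between $z$ and $q$. By the Hardy--Littlewood maximal theorem,
\[
\int A_{zz}^2\varrho\le\frac C\eta\int\tilde\varrho_z^2\le C\theta\int\frac{\varrho_z^2}\varrho .
\]

We now compute the time derivative. For almost all $t$, dominated convergence gives, at every $z$,
\[
\partial_tw_\lambda=\int_{-\infty}^z(\lambda\,\partial_tg_\lambda-F_t).
\]
The left-hand side vanishes outside $O_\lambda$, since $w_\lambda$ attains its minimum there. On the other hand, the set $\{w_\lambda>0\}$ is open in $(t,z)$ and $\partial_zg_\lambda=1$ on it. So $\partial_tg_\lambda$ is constant on each component $D$ of $O_\lambda$. Consequently,
\[
\partial_tg_\lambda=\frac1{\lambda|D|}\int_DF_t\quad\text{on }D,\qquad
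\partial_tg_\lambda=\frac{F_t}\lambda\quad\text{a.e. outside }O_\lambda .
\]
By~\eqref{comp}, this yields $\int\varrho\,\partial_tg_\lambda=\int F_t\,\partial_zg_\lambda$.

The formula for $\partial_tg_\lambda$ is linear in $F_t$. The part due to $f_2$ is bounded by $\|f_2\|_{L^\infty}/\eta$. The part due to $f_1$ has squared norm at most $\int f_1^2/\varrho$ in $L^2(\varrho\,dz)$. This follows from~\eqref{comp} and the Cauchy--Schwarz inequality on each $D$, and from $\varrho\le\lambda$ outside $O_\lambda$. Averaging in $\lambda$ proves~(ii).

Finally, if $\int_{z-s}^{z+s}\varrho>8\eta s$, then one half of this interval carries a mass larger than $4\eta s$. For the corresponding sign, $R(z,z\pm2s)>2\eta$. Hence $O\subset O_\lambda$ for all $\lambda\in[\eta,2\eta]$, and~(iii) follows. \qed

\end{document}
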